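\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\FF}{\mathfrak F}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Morse theory for nonconvex multiple integrals:\\ relaxation and $\Gamma$-convergence
\footnotetext{2020 {\it Mathematics Subject Classification}. 58E05, 49J45, 49J35.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Relaxation and $\Gamma$-convergence were designed to preserve minima. We prove that, for multiple integrals of any order and without any convexity or ellipticity, they also preserve the topology of sublevel sets. Every open sublevel set of an integral with $p$-growth is homotopy equivalent to the corresponding sublevel set for the quasiconvex envelope. Under a condition at infinity that cannot be omitted, $\Gamma$-convergence implies convergence of mountain pass levels and of the barcodes of the sublevel sets in every degree. This gives Morse inequalities for quasi-linear elliptic systems that are uniform under homogenization and singular perturbation.
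\end{abstract}

\tableofcontents

\section{Introduction}

The Morse theory of a multiple integral has two parts. The topological part describes how the sublevel sets change with the level. The analytic part converts these changes into solutions of the Euler--Lagrange system. After the work of Palais and Smale \cite{PS,Sm}, the theory was extended to quasi-linear problems by Uhlenbeck \cite{Uh}, Skrypnik \cite{Sk} and others, and Lu \cite{Lu} obtained splitting theorems and Morse inequalities for systems of arbitrary order. These works assume that the integrand is convex in the derivatives of highest order. Convexity supplies the Palais--Smale condition, and the topological part is then deduced from the analytic one.

For systems this assumption is too strong. The natural condition is Morrey's quasiconvexity, under which the Palais--Smale condition can fail \cite{MS}, and multi-well energies are not even quasiconvex. For minimum problems one replaces the functional by its relaxation, or a sequence of functionals by its $\Gamma$-limit \cite{BD,DM}. These operations are defined by approximating one point at a time, so they do not obviously control paths or cycles. The available results on minimax values use convexity \cite{CD,DeM}, treat a particular functional \cite{Dey}, or assume that suitable continuous families of approximations exist \cite{JS}. We show that for multiple integrals such families exist automatically, in both directions.

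We use the following notation. Let $m,n,N\ge1$ be integers, $1<p<\infty$, and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. For $u\in W^{m,p}(\Omega,\R^N)$ put
$$Ju=(D^\alpha u)_{|\alpha|\le m},\qquad \hat Ju=(D^\alpha u)_{|\alpha|<m},$$
and split the variable corresponding to $Ju$ as $\xi=(\hat\xi,\xi^m)$. Set
$$\|u\|=\|Ju\|_{L^p},\qquad d(u,v)=\|\hat J(u-v)\|_{L^p}.$$
Let $V=w+V_0\subset W^{m,p}(\Omega,\R^N)$, where $V_0\supset W^{m,p}_0(\Omega,\R^N)$ is a closed subspace stable under multiplication by $C^\infty(\overline\Omega)$. This covers Dirichlet, free and mixed boundary conditions. Bounded subsets of $V$ are relatively compact for $d$, and on them $d$ induces the weak topology. Unless $d$ is mentioned, continuity and homotopy refer to the \emph{norm} topology. We fix a sequentially weakly continuous $\GG:V\to\R$, for example a load or a lower order integral of subcritical growth.

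The quasiconvex envelope of an integrand $F$ is
$$QF(x,\xi)=\inf\Big\{\int_{(0,1)^n}F(x,\hat\xi,\xi^m+D^m\varphi(y))\,dy\ :\ \varphi\in C^\infty(\R^n/\mathbb Z^n,\R^N)\Big\}.$$

\begin{theorem}[Homotopy relaxation theorem]\label{th:A}
Let $F$ be a Carath\'eodory function with $0\le F(x,\xi)\le\Lambda(1+|\xi|^p)$. For $u\in V$ let
$$\FF(u)=\int_\Omega F(x,Ju)\,dx+\GG(u),\qquad \QQ(u)=\int_\Omega QF(x,Ju)\,dx+\GG(u).$$
Then for every $a\in\R$ the inclusion $\{\FF<a\}\subset\{\QQ<a\}$ is a homotopy equivalence.
\end{theorem}

Coercivity is not assumed. The classical equality $\inf\FF=\inf\QQ$ says only that the two sets are nonempty for the same $a$. For sequences of functionals we use the following conditions.

\medskip\noindent\textsf{Hypothesis} $\mathfrak H$.\quad
Let $F_j$, $j\in\N$, be Carath\'eodory functions. The constants below are independent of $j$ and $x$.\\
{\bf (i)} $|F_j(x,0)|\le\Lambda$ and $|F_j(x,\xi)-F_j(x,\eta)|\le\Lambda(1+|\xi|+|\eta|)^{p-1}|\xi-\eta|$.\\
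{\bf (ii)} For every $\kappa>0$ there is $C_\kappa$ such that
$$F_j(x,0,t\xi^m)\le F_j(x,0,\xi^m)+\kappa|\xi^m|^p+C_\kappa\qquad\hbox{for }0\le t\le1.$$
{\bf (iii)} Numbers $\epsilon_j\ge0$ with $\epsilon_j\to0$ are given. If $\epsilon_j=0$, then $V_j=V$. If $\epsilon_j>0$, then $V_j=V\cap W^{m+1,p}$ with the norm of $W^{m+1,p}$, and this set is dense in $V$.\\
{\bf (iv)} The functionals
\begin{equation}\label{e:Fj}
\FF_j(u)=\int_\Omega\big(F_j(x,Ju)+\epsilon_j|D^{m+1}u|^p\big)dx+\GG(u),\qquad u\in V_j,
\end{equation}
are equi-coercive, that is, $\bigcup_j\{\FF_j\le A\}$ is bounded in $W^{m,p}$ for every $A$.

\medskip
{\it Note}: {\bf (a)} Condition (ii) only concerns large $\xi^m$. It holds if the $F_j(x,0,\cdot)$ are convex and uniformly bounded below. It also holds if they differ by a uniform $o(|\xi^m|^p)$ from nonnegative positively $p$-homogeneous functions. Examples are ${\rm dist}^p(\xi^m,\mathcal K)$ for a compact set $\mathcal K$, and $|Du^TDu-I|^2$ with $p=4$, possibly multiplied by bounded positive oscillating coefficients.\\
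{\bf (b)} Put $\FF_j=+\infty$ outside $V_j$. The sequence $\Gamma$-converges to $\FF_\infty$ if $\FF_\infty(u)\le\liminf\FF_j(u_j)$ whenever $d(u_j,u)\to0$, and every $u$ has a \emph{recovery sequence}, along which $d(u_j,u)\to0$ and $\FF_j(u_j)\to\FF_\infty(u)$. Some subsequence always $\Gamma$-converges \cite[Theorem 8.5]{DM}.

Homology is singular homology with coefficients in a fixed field. For $j\le\infty$ put $X^a_j=\{\FF_j<a\}$, and for $a<b$ put
$$\beta^j_q(a,b)={\rm rank}\big[H_q(X_j^a)\to H_q(X_j^b)\big].$$
When these ranks are finite, the spaces $H_q(X_j^a)$ have a \emph{barcode}, or persistence diagram \cite{CSGO}. It is a multiset of intervals, called bars, whose endpoints are the levels at which $q$-dimensional classes are born and die. For a Morse function satisfying the Palais--Smale condition, the finite endpoints are the critical values. To \emph{cut off} a barcode at $A$ is to intersect its bars with $(-\infty,A)$.

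\begin{theorem}[Convergence theorem]\label{th:B}
Assume Hypothesis $\mathfrak H$ and let $\FF_j$ $\Gamma$-converge to $\FF_\infty$. Then $\FF_\infty:V\to\R$ is continuous and the following hold.\\
{\bf (I)} For every $q$ and all $a<b$, $\ \sup_{j\le\infty}\beta^j_q(a,b)<\infty$.\\
{\bf (II)} Given $q$, $A$ and $\delta>0$, cut off the barcodes in degree $q$ at $A$. For all large $j$ there is a matching between the bars of $\FF_j$ and those of $\FF_\infty$ that moves endpoints by at most $\delta$ and leaves unmatched only bars of length at most $2\delta$.\\
{\bf (III)} Let $(u_j^0)$, $(u_j^1)$ be recovery sequences for $u^0_\infty,u^1_\infty\in V$. Let $c_j$ be the infimum of $\max\FF_j\circ\gamma$ over all paths $\gamma$ in $V_j$ from $u^0_j$ to $u^1_j$, where $V_\infty=V$. Then $c_j\to c_\infty$.
\end{theorem}

Part (I) is of interest already for one functional: the finiteness that is usually derived from the Palais--Smale condition holds without it. Both theorems rest on the following property.

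\begin{hypothesis}\label{hyp}
{\rm Let $(V,d)$ be a metric space. For $j\in\N\cup\{\infty\}$ let $V_j\subset V$ carry a topology at least as fine as that of $d$, with $V_\infty=V$ as a set. Let $\LL_j:V_j\to\R$ be continuous, and put $\LL_j=+\infty$ elsewhere.\\
{\bf (H1)} $\bigcup_{j\le\infty}\{\LL_j\le A\}$ is relatively compact in $(V,d)$ for every $A$.\\
{\bf (H2)} $\LL_j$ $\Gamma$-converges to $\LL_\infty$ in $(V,d)$.\\
{\bf (H3)} For all $u\in V$, $A\in\R$ and $\delta>0$ there are $\rho>0$ and $j_0\in\N$ such that, for $j_0\le j\le\infty$, the inclusion into $V_j$ of the set $\{v:\LL_j(v)\le A,\ d(v,u)<\rho\}$ is homotopic to a constant through maps $h_t$ with
$$\LL_j(h_t(v))\le\LL_j(v)+\delta,\qquad d(h_t(v),u)<\delta.$$}
\end{hypothesis}

The main point is that (H3) holds for integral functionals. To move $v$ to a recovery point $u_j$, we sweep a hyperplane across $\Omega$ and splice the two maps along it. The energies of this splice and of the opposite one add up to at most about $\FF_j(v)+\FF_j(u_j)$. By $\Gamma$-convergence the opposite splice has energy at least about $\FF_j(u_j)$. Hence the sweep meets almost no barrier.

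Section~\ref{s:2} develops the consequences of Hypothesis~\ref{hyp}, and Section~\ref{s:3} proves Theorems~\ref{th:A} and~\ref{th:B}. Section~\ref{s:4} contains the applications to elliptic systems, a comparison with earlier work and the questions we leave open. The appendix shows that Theorem~\ref{th:B} is false without (ii).

\section{$\Gamma$-convergence of families}\label{s:2}

\subsection{Statements of main results}

In this section Hypothesis~\ref{hyp} is assumed. We write $X^a_j=\{\LL_j<a\}$ and define $\beta^j_q$ as before. The indices $j,k$ may equal $\infty$, diameters refer to $d$, and inequalities between maps are pointwise.

\begin{theorem}[Parametric $\Gamma$-convergence]\label{th:par}
Given $q$, $A$ and $\delta>0$, there are $\rho\in(0,\delta)$ and $j_0\in\N$ such that the following hold for all $j,k\ge j_0$ and every finite polyhedron $K$ with $\dim K\le q$.\\
{\bf (a)} For every continuous $\gamma:K\to\{\LL_j\le A\}$ there is a continuous $\gamma':K\to V_k$ with $d(\gamma',\gamma)<\delta$ and $\LL_k\circ\gamma'\le\LL_j\circ\gamma+\delta$.\\
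{\bf (b)} Any continuous $\gamma_0,\gamma_1:K\to\{\LL_j\le A\}$ with $d(\gamma_0,\gamma_1)<\rho$ are joined by a homotopy $\gamma_s:K\to V_j$ with
$$\LL_j\circ\gamma_s\le\max\{\LL_j\circ\gamma_0,\LL_j\circ\gamma_1\}+\delta.$$
The homotopy can be taken stationary on a given subpolyhedron $K_0$ where $\gamma_0=\gamma_1$.
\end{theorem}

For $-\infty\le a\le b$ put $H^j_q(a,b)=H_q(X^b_j,X^a_j)$, with $X_j^{-\infty}=\emptyset$.

\begin{theorem}\label{th:hom}
{\bf (a)} Given $q$, $A$ and $\delta>0$, there is $j_0\in\N$ such that for $j,k\ge j_0$ there are homomorphisms
$$T_{kj}:H^j_q(a,b)\to H^k_q(a+\delta,b+\delta),\qquad b\le A,$$
which commute with the maps induced by inclusions. If $b+\delta\le A$, then $T_{jk}T_{kj}$ is induced by inclusion.\\
{\bf (b)} Given $q$ and $a<b$, there is $j_0\in\N$ with $\sup_{j_0\le j\le\infty}\beta^j_q(a,b)<\infty$.
\end{theorem}

\begin{theorem}\label{th:const}
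Suppose that $\LL_j=\LL$, and $V_j=V_\infty$ as topological spaces, for all finite $j$. Then every continuous map $\gamma:(D^q,S^{q-1})\to(\{\LL_\infty<a\},\{\LL<a\})$ is homotopic in $\{\LL_\infty<a\}$, relative to $S^{q-1}$, to a map into $\{\LL<a\}$.
\end{theorem}

\noindent{\bf Strategy of the proofs.} $\Gamma$-convergence lets us move the vertices of a fine triangulation from one functional to another. Condition (H3) lets us fill in the simplices, one skeleton at a time.

\subsection{Two lemmas}

\begin{lemma}\label{l:point}
Given $A$ and $\delta>0$, there is $j_0\in\N$ such that for $j,k\ge j_0$ and $\LL_j(v)\le A$ there is $v'\in V_k$ with $d(v,v')<\delta$ and $\LL_k(v')<\LL_j(v)+\delta$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(j_i,k_i,v_i)$ with $j_i,k_i\ge i$. By (H1) we may assume that $d(v_i,u)\to0$. Then $\LL_\infty(u)\le\liminf\LL_{j_i}(v_i)$, by (H2) and the lower semicontinuity of $\Gamma$-limits. Let $v_i'$ be the $k_i$-th term of a recovery sequence for $u$, or $u$ itself if $k_i=\infty$. For large $i$ this point has the required properties, a contradiction.
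\end{proof}

\begin{lemma}\label{l:ext}
Given $q$, $A$ and $\delta>0$, there are $\rho\in(0,\delta)$ and $j_0\in\N$ with the following property for $j\ge j_0$. Let $K$ be a finite complex of convex polytopes with $\dim K\le q$, and let $L$ be a subcomplex containing all vertices. Let $\gamma:L\to\{\LL_j\le A\}$ be continuous, with $\diam\gamma(\sigma\cap L)<\rho$ for every cell $\sigma$. Then $\gamma$ extends to a continuous map $K\to V_j$ such that, for every cell $\sigma$,
$$\max_\sigma\LL_j\circ\gamma\le\max_{\sigma\cap L}\LL_j\circ\gamma+\delta,\qquad\diam\gamma(\sigma)<\delta.$$
\end{lemma}

\begin{proof}
We use induction on $q$; the case $q=0$ is trivial. Cover the compact closure of $\bigcup_j\{\LL_j\le A+\delta\}$ by finitely many balls given by (H3), and take a Lebesgue number. This yields $\rho_1\in(0,\delta)$ such that, for large $j$, every subset of $\{\LL_j\le A+\delta\}$ of diameter less than $\rho_1$ has a contraction which raises $\LL_j$ by at most $\delta/2$ and whose image has diameter less than $\delta$.

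Let $\rho<\rho_1/3$ be given by the inductive assumption for $(q-1,A,\rho_1/3)$, and extend $\gamma$ over the $(q-1)$-skeleton. Let $\sigma\not\subset L$ be a $q$-cell. The image of each proper face has diameter less than $\rho_1/3$, and so has the image of the set of vertices of $\sigma$. Thus $\diam\gamma(\partial\sigma)<\rho_1$. Moreover $\LL_j\circ\gamma\le\max_{\sigma\cap L}\LL_j\circ\gamma+\delta/2$ on $\partial\sigma$. The contraction of $\gamma(\partial\sigma)$ extends $\gamma$ over $\sigma$, viewed as a cone on $\partial\sigma$, with the required estimates.
\end{proof}

\subsection{Proofs of the theorems}

In each proof $j_0$ is the largest of the indices supplied by the results used.

\begin{proof}[\bf Proof of Theorem~\ref{th:par}]
(a) Take $\rho_1$ from Lemma~\ref{l:ext} for $(q,A+\delta,\delta/4)$. Triangulate $K$ so finely that, on each simplex, the image of $\gamma$ has diameter less than $\rho_1/3$ and $\LL_j\circ\gamma$ oscillates by less than $\delta/4$. Define $\gamma'$ at the vertices by Lemma~\ref{l:point} with error $\rho_1/3$, and extend it by Lemma~\ref{l:ext}. Then
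$$d(\gamma',\gamma)<\tfrac\delta4+\tfrac{2\rho_1}3<\delta,\qquad
\LL_k\circ\gamma'\le\LL_j\circ\gamma+\tfrac\delta4+\tfrac{\rho_1}3+\tfrac\delta4\le\LL_j\circ\gamma+\delta.$$

(b) Let $3\rho$ be given by Lemma~\ref{l:ext} for $(q+1,A,\delta/2)$. Triangulate $(K,K_0)$ so that, on each simplex $\sigma$ and for $i=0,1$, $\diam\gamma_i(\sigma)<\rho$ and $\LL_j\circ\gamma_i$ oscillates by less than $\delta/2$. Apply the lemma to the product complex $K\times[0,1]$ with $L=(K\times\{0,1\})\cup(K_0\times[0,1])$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:hom}]
(a) Take $\rho<\delta/2$ from Theorem~\ref{th:par} for $(q+1,A+\delta,\delta/2)$. Let $\gamma$ map a finite polyhedron of dimension at most $q+1$ into $\{\LL_j\le A\}$. Call a continuous map $\gamma'$ into $V_k$ a \emph{transfer} of $\gamma$ if
$$d(\gamma',\gamma)<\rho/2,\qquad \LL_k\circ\gamma'\le\LL_j\circ\gamma+\rho/2.$$
Transfers exist for large $j,k$ by Theorem~\ref{th:par}(a). By part (b) of that theorem, any two transfers are homotopic through maps whose energy is at most $\LL_j\circ\gamma+\delta$.

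Every class in $H^j_q(a,b)$ has the form $\gamma_*z$, where $(K,K_0)$ is a finite polyhedral pair of dimension at most $q$, $\gamma:(K,K_0)\to(X^b_j,X^a_j)$ is continuous and $z\in H_q(K,K_0)$. Set $T_{kj}(\gamma_*z)=\gamma'_*z$. If $\gamma_*z=0$, then $\gamma$ extends, as a map of pairs, to a larger finite pair of dimension at most $q+1$ in which $z$ vanishes. A transfer of this extension restricts to a transfer of $\gamma$, so $\gamma'_*z=0$. Taking disjoint unions, we see that $T_{kj}$ is well defined and linear. It commutes with inclusions, since the notion of transfer does not involve $a$ or $b$.

If $\gamma''$ is a transfer of $\gamma'$ back to $V_j$, then $d(\gamma'',\gamma)<\rho$. By Theorem~\ref{th:par}(b), $\gamma''$ and $\gamma$ are homotopic through maps of energy at most $\LL_j\circ\gamma+2\delta$. This identifies $T_{jk}T_{kj}$.

(b) Put $\delta=(b-a)/3$. Take $\rho$ from Theorem~\ref{th:par} for $(q,a+\delta,\delta)$, and $\rho_1$ from Lemma~\ref{l:ext} for $(q,a,\rho/3)$. Let $Y$ be a maximal subset of $X^a_j$ whose points have mutual distances at least $\rho_1/3$. By (H1) its cardinality is bounded independently of $j$. Let $R$ be the simplicial complex whose simplices are the subsets of $Y$ with at most $q+1$ points and diameter less than $\rho_1$. Lemma~\ref{l:ext} extends the inclusion of $Y$ to a map $\iota:R\to\{\LL_j\le a+\delta\}$.

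Let $\gamma:K\to X^a_j$ be continuous with $\dim K\le q$. Triangulate $K$ so that $\diam\gamma(\sigma)<\rho_1/3$ for every simplex. Sending each vertex $y$ to a point of $Y$ nearest to $\gamma(y)$ defines a simplicial map $s:K\to R$ with $d(\iota\circ s,\gamma)<\rho$. Hence $\gamma$ and $\iota\circ s$ are homotopic in $X^b_j$, and $\beta^j_q(a,b)\le\dim H_q(R)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:const}]
Choose $\delta>0$ with $\LL_\infty\circ\gamma\le a-3\delta$ on $D^q$ and $\LL\circ\gamma\le a-3\delta$ on $S^{q-1}$. Take $\rho$ from Theorem~\ref{th:par} for $(q,a,\delta)$, and $\rho_1$ from Lemma~\ref{l:ext} for $(q,a,\rho/3)$. Triangulate $D^q$ so that $\diam\gamma(\sigma)<\rho_1/3$ for every simplex.

Put $\gamma'=\gamma$ on $S^{q-1}$. At the other vertices define $\gamma'$ by Lemma~\ref{l:point}, with $j=\infty$, $k$ finite and error $\rho_1/3$. Lemma~\ref{l:ext} for $\LL$ extends $\gamma'$ to $D^q$, with $\LL\circ\gamma'\le a-2\delta$ and $d(\gamma',\gamma)<\rho$. Since $\LL_\infty\le\LL$, Theorem~\ref{th:par}(b) with $j=\infty$ gives the homotopy.
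\end{proof}

\section{Sublevel sets of multiple integrals}\label{s:3}

\subsection{A splicing inequality}

We shall use the following condition, uniformly in $j$ and $x$. For every $\kappa>0$ there is $C_\kappa$ such that, for $0\le t\le1$ and all $\xi,\eta$,
\begin{equation}\label{e:S}
F_j(x,t\xi+\eta)\le F_j(x,\xi)+\kappa|\xi|^p+C_\kappa(1+|\hat\xi|^p+|\eta|^p).
\end{equation}
Let $\chi\in C^\infty(\overline\Omega,[0,1])$ and $v,\bar u\in W^{m,p}$. By the Leibniz rule,
$$J(\bar u+\chi(v-\bar u))=\chi Jv+(1-\chi)J\bar u+e,\qquad |e|\le C\|\chi\|_{C^m}|\hat J(v-\bar u)|.$$
Also $|\hat Jv|\le|J\bar u|+|\hat J(v-\bar u)|$. So \eqref{e:S} gives, for every measurable $\Sigma\subset\Omega$,
\begin{equation}\label{e:cut}
\begin{split}
\int_\Sigma F_j\big(x,J(\bar u+\chi(v-\bar u))\big)\le{}&\int_\Sigma F_j(x,Jv)+\kappa\|v\|^p\\
&+C'_\kappa\int_\Sigma(1+|J\bar u|^p)+C''\,d(v,\bar u)^p.
\end{split}
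\end{equation}
Here $C'_\kappa$ does not depend on $\chi$, and $C''$ depends only on $\kappa$ and a bound for $\|\chi\|_{C^m}$. The term $\int_\Sigma F_j(x,Jv)$ has coefficient exactly one. This matters because a moving layer cannot avoid the places where the energy of $v$ concentrates.

\begin{proposition}\label{p:main}
Let the Carath\'eodory functions $F_j$ satisfy \eqref{e:S} and $|F_j|\le\Lambda(1+|\xi|^p)$. Assume (iii) and (iv) of Hypothesis $\mathfrak H$, and let $\FF_j$ $\Gamma$-converge to $\FF_\infty$. Then $\FF_\infty$ is real valued, and the $\FF_j$ satisfy (H1) and (H3), where $V_\infty=V$ has the norm topology.
\end{proposition}

\begin{proof}
By (iii), for each $u\in V$ there are $\bar u_j\in V_j$ with
\begin{equation}\label{e:bar}
\|\bar u_j-u\|\to0,\qquad\epsilon_j\|D^{m+1}\bar u_j\|^p_{L^p}\to0.
\end{equation}
Thus $\FF_\infty(u)<\infty$. The terms $\int F_j(x,Jv)$ and $\GG(v)$ are uniformly bounded on bounded sets. By (iv), the $\FF_j$ are therefore uniformly bounded below, and $\FF_\infty>-\infty$. The set $\{\FF_\infty\le A\}$ lies in the weak closure of $\bigcup_{j<\infty}\{\FF_j\le A+1\}$, so (H1) follows from Rellich's theorem.

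Now fix $u$, $A$ and $\delta$, and put $A'=\max\{A,\FF_\infty(u)\}+1$. There is $R$ such that $\FF_j(v)\le A'$ implies $\|v\|\le R$ and $\epsilon_j\|D^{m+1}v\|_{L^p}^p\le R$.

\smallskip\noindent{\bf Step 1} (the splice). Let $\theta\in C^\infty(\R,[0,1])$ equal $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $h>0$ and $s\in\R$ put $\chi_s^\pm(x)=\theta(\pm(x_1-s)/h)$. For $v,v'\in V_j$ define
$$v\#_sv'=\bar u_j+\chi^-_s(v-\bar u_j)+\chi_s^+(v'-\bar u_j)\in V_j.$$
This depends continuously on $(s,v,v')$. There are $s_0<s_1$, depending only on $\Omega$ and $h$, with $v\#_{s_1}v'=v$ and $v\#_{s_0}v'=v'$. If $d(v,u)<\rho$ and $d(v',u)<\rho$, then
\begin{equation}\label{e:close}
d(v\#_sv',u)\le C_h(\rho+\|\bar u_j-u\|).
\end{equation}

\smallskip\noindent{\bf Step 2}. {\it There are $h$, $\rho$ and $j_0$ such that
\begin{equation}\label{e:mod}
\FF_j(v\#_sv')+\FF_j(v'\#_sv)\le\FF_j(v)+\FF_j(v')+\delta
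\end{equation}
for all $s$, all finite $j\ge j_0$, and all $v,v'\in\{\FF_j\le A'\}$ at $d$-distance less than $\rho$ from $u$.}

Let $E_j(v,S)$ be the integral in \eqref{e:Fj} taken over $S$, and let $S^\pm=\Omega\cap\{\pm(x_1-s)>0\}$. On $S^-$ the splice $v\#_sv'$ equals $\bar u_j+\chi_s^-(v-\bar u_j)$. There it coincides with $v$ outside the slab $\Sigma=\Omega\cap\{s-h<x_1<s\}$.

Apply \eqref{e:cut} on $\Sigma$. First choose $\kappa$ so that $\kappa R^p$ is small. Next choose $h$ so that $C'_\kappa\int_\Sigma(1+|Ju|^p)$ is small for every slab of width $h$. By \eqref{e:bar}, the remaining errors are small once $\rho$ is small and $j$ is large. If $\epsilon_j>0$, we also have on $\Sigma$
$$|D^{m+1}(v\#_sv')|\le|D^{m+1}v|+|D^{m+1}\bar u_j|+C_h|J(v-\bar u_j)|.$$
After multiplication by $\epsilon_j^{1/p}$, the first term on the right is bounded in $L^p$ and the other two tend to zero in $L^p$, uniformly in $v$. We can therefore arrange that
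$$E_j(v\#_sv',S^-)\le E_j(v,S^-)+\tfrac\delta8,\qquad E_j(v\#_sv',S^+)\le E_j(v',S^+)+\tfrac\delta8,$$
the second inequality being proved in the same way. Add these to the two inequalities obtained by exchanging $v$ and $v'$. This gives \eqref{e:mod} for the integral terms, with error $\delta/2$.

The maps $v$, $v'$, $v\#_sv'$ and $v'\#_sv$ lie in a fixed bounded set. By \eqref{e:close}, after decreasing $\rho$ and increasing $j_0$, the values of $\GG$ at all four lie within $\delta/8$ of $\GG(u)$. This proves \eqref{e:mod}.

\smallskip\noindent{\bf Step 3} (the contraction). By the liminf inequality there is $r\in(0,\delta)$ such that $\FF_j\ge\FF_\infty(u)-\delta$ on $\{d(\cdot,u)<r\}$ for all large $j$. Decrease $\rho$ and increase $j_0$ so that the right side of \eqref{e:close} is less than $r$. Let $(u_j)$ be a recovery sequence for $u$. For large $j$ we may take $v'=u_j$ in \eqref{e:mod}, and
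$$\FF_j(u_j\#_sv)\ge\FF_\infty(u)-\delta\ge\FF_j(u_j)-2\delta.$$
Consequently
\begin{equation}\label{e:sweep}
\FF_j(v\#_su_j)\le\FF_j(v)+3\delta\qquad\hbox{if }\FF_j(v)\le A',\ d(v,u)<\rho.
\end{equation}
Letting $s$ decrease from $s_1$ to $s_0$, we obtain (H3) for large finite $j$, with $3\delta$ in place of $\delta$.

Finally let $\FF_\infty(v)\le A$ and $d(v,u)<\rho$. Apply \eqref{e:sweep} to a recovery sequence $(v_j)$ for $v$. Since $v_j\#_su_j$ converges to $u+\chi^-_s(v-u)$ with respect to $d$, we get
$$\FF_\infty(u+\chi_s^-(v-u))\le\FF_\infty(v)+3\delta,\qquad d(u+\chi_s^-(v-u),u)\le r.$$
These maps give the contraction for $j=\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:B}}

Condition (i) gives $|F_j|\le C(1+|\xi|^p)$, so each $\FF_j$ is continuous on $V_j$. It also bounds the differences
$$|F_j(x,t\xi+\eta)-F_j(x,0,t\xi^m)|\quad\hbox{and}\quad|F_j(x,0,\xi^m)-F_j(x,\xi)|$$
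by $\Lambda(1+2|\xi|+|\eta|)^{p-1}(|\hat\xi|+|\eta|)$. Young's inequality and (ii) now give \eqref{e:S}.

The $\Gamma$-limit $\FF_\infty$ is lower semicontinuous. To prove upper semicontinuity, let $(u_j)$ be a recovery sequence for $u$ and let $\|v-u\|\le1$. Take $\bar u_j$ and $\bar v_j$ as in \eqref{e:bar}. The liminf inequality for the sequence $u_j+\bar v_j-\bar u_j$, together with (i), gives
$$\FF_\infty(v)\le\FF_\infty(u)+C_u\|v-u\|+\GG(v)-\GG(u).$$
So $\FF_\infty$ is continuous, and Hypothesis~\ref{hyp} holds by Proposition~\ref{p:main}.

(I) Theorem~\ref{th:hom}(b) covers all but finitely many $j$. For a fixed finite $j$, apply the same theorem to the constant sequence $\FF_j,\FF_j,\dots$, which $\Gamma$-converges to its lower semicontinuous envelope. If $\epsilon_j>0$, regard $\FF_j$ here as an unperturbed functional of order $m+1$ on $V_j$. It satisfies Hypothesis $\mathfrak H$ for that order.

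(II) Replace $H_q(X^a_j)$ by $0$ for $a\ge A$, which cuts off the barcode at $A$. The maps $T_{j\infty}$ and $T_{\infty j}$ of Theorem~\ref{th:hom}(a), for absolute homology, form a $\delta$-interleaving of the resulting persistence modules. The stability theorem \cite{CSGO} states that two $\delta$-interleaved modules, whose structure maps between distinct levels have finite rank, have barcodes admitting a matching as in (II).

(III) Given $\delta>0$, take $\rho$ from Theorem~\ref{th:par} for $(1,c_\infty+1,\delta)$. Transfer an almost optimal path for $\FF_\infty$ to $V_j$ by Theorem~\ref{th:par}(a), with error less than $\min\{\rho,1\}/2$. For large $j$, join its ends to $u^0_j$ and $u^1_j$ by Theorem~\ref{th:par}(b) with $K$ a point. This gives $\limsup c_j\le c_\infty+2\delta$, hence $\limsup c_j\le c_\infty$. The same argument with $j$ and $\infty$ exchanged gives $c_\infty\le\liminf c_j$. \qed

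\subsection{Proof of Theorem~\ref{th:A}}

We use the relaxation theorem of Braides, Fonseca and Leoni \cite[Theorem 1.3]{BFL}; see \cite{AF} for $m=1$. It states that if $F$ is Carath\'eodory and $0\le F\le C(1+|\xi|^p)$, then
\begin{equation}\label{e:BFL}
\int_\Omega QF(x,Ju)=\inf\Big\{\liminf_k\int_\Omega F(x,Ju_k)\ :\ u_k\rightharpoonup u\hbox{ in }W^{m,p}\Big\}.
\end{equation}
We may assume $\Lambda>0$. For $M\in\N$ put
$$F_M=\max\{F,\ 2\Lambda|\xi|^p-M\},\qquad\GG_M=\max\{\GG,-M\},$$
and define $\FF_M$ and $\QQ_M$ from $F_M$ and $\GG_M$ as in the theorem. We have $-M\le F_M-2\Lambda|\xi|^p\le\Lambda$. Hence $F_M$ satisfies \eqref{e:S}, and $\FF_M$ is continuous and coercive.

\smallskip\noindent{\bf Step 1}. {\it For fixed $M$, the constant sequence $\FF_M$ $\Gamma$-converges to $\QQ_M$ on $V$, and $\QQ_M$ is continuous.}

The liminf inequality follows from \eqref{e:BFL} and coercivity. Let $u\in V$, and let $(u_k)$ be almost optimal in \eqref{e:BFL} for $F_M$. For $\chi\in C_c^\infty(\Omega,[0,1])$, the maps $u+\chi(u_k-u)$ lie in $V$ and converge weakly to $u$. Apply \eqref{e:cut} with $\bar u=u$ and $\Sigma=\{\chi<1\}$. If $\kappa$ and then the measure of $\Sigma$ are taken small, the limiting energy increases by an arbitrarily small amount. A diagonal argument gives a recovery sequence in $V$.

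As a $\Gamma$-limit, $\QQ_M$ is lower semicontinuous. The function $QF_M(x,\cdot)$ is an infimum of continuous functions and lies between $0$ and $F_M$. So $\QQ_M$ is upper semicontinuous by Fatou's lemma.

By Proposition~\ref{p:main}, Theorem~\ref{th:const} now applies to $\FF_M$ and $\QQ_M$.

\smallskip\noindent{\bf Step 2}. As $M\to\infty$, $F_M$ decreases to $F$, and the two agree on any given bounded set of $\xi$ for large $M$. Since the test functions $\varphi$ have bounded derivatives, $QF_M$ decreases to $QF$. Thus
$$\{\FF<a\}=\bigcup_M\{\FF_M<a\},\qquad\{\QQ<a\}=\bigcup_M\{\QQ_M<a\},$$
and these are increasing unions of open sets. By compactness, a map $(D^q,S^{q-1})\to(\{\QQ<a\},\{\FF<a\})$ takes values in $(\{\QQ_M<a\},\{\FF_M<a\})$ for some $M$. By Theorem~\ref{th:const}, it can be deformed into $\{\FF<a\}$ relative to the boundary. So the inclusion is a weak homotopy equivalence. A weak homotopy equivalence between open subsets of Banach spaces is a homotopy equivalence \cite{Pa}. \qed

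\section{Applications to quasi-linear elliptic systems}\label{s:4}

In this section $\FF_j$ and $\FF_\infty$ are as in Theorem~\ref{th:B}.

\subsection{Morse inequalities}

In this subsection and the next we also assume that, for finite $j$, $\FF_j$ is of class $C^1$ on $V_j$ and satisfies the Palais--Smale condition. Neither property is required of $\FF_\infty$. There are two main examples.

{\it Singular perturbations.} Let $\epsilon_j>0$, let $F_j$ be $C^1$ in $\xi$, and let $\GG\in C^1(V)$. A Palais--Smale sequence $(v_k)$ is bounded in $W^{m+1,p}$. A subsequence converges to some $v$ weakly there and strongly in $W^{m,p}$. Testing with $v_k-v$ gives
$$\int_\Omega|D^{m+1}v_k|^{p-2}D^{m+1}v_k\cdot D^{m+1}(v_k-v)\to0,$$
and hence strong convergence. No convexity of $F_j$ is needed. If $F_j=F\ge0$ is fixed, then $\FF_\infty=\QQ$, by Step~1 above (applied to $F$) and the density of $V_j$.

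{\it Systems of Legendre type.} Let $\epsilon_j=0$ and $\GG=0$, and let each $F_j$ also satisfy Hypothesis $\mathfrak F_{p,N,m,n}$ of \cite{Lu}. The Palais--Smale condition is then \cite[Theorem 4.6]{Lu}. The integrands may oscillate arbitrarily in $x$ as $j\to\infty$.

Let $M^j_q(a,b)$ be the sum of the dimensions of the $q$-th critical groups of $\FF_j$ at its critical points with values in $(a,b)$. Put $M^j_q(a,b)=\infty$ if there are infinitely many such points. For the functionals of \cite{Lu} with $p=2$, an isolated solution of Morse index $\mu$ and nullity $\nu$ contributes only in degrees $\mu\le q\le\mu+\nu$, and a nondegenerate one contributes $\delta_{q\mu}$ \cite[Theorems 2.1 and 2.3]{Lu}.

\begin{theorem}\label{th:morse}
{\bf (a)} Let $a<a'\le b'<b$ and fix $q$. For all large $j$,
$$M^j_q(a,b)\ge{\rm rank}\big[H_q^\infty(a,b')\to H_q^\infty(a',b)\big].$$
{\bf (b)} Suppose that each $\FF_j$, $j<\infty$, has finitely many critical points, with critical groups of finite total dimension. Let $n_q$ be the number of bounded bars of $\FF_\infty$ in degree $q$, and suppose that $\sum_qn_q<\infty$. Then for all large $j$
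\begin{equation}\label{e:poly}
\sum_qM^j_q(-\infty,\infty)\,t^q=1+(1+t)\sum_qn_qt^q+(1+t)P_j(t),
\end{equation}
where the polynomial $P_j$ has nonnegative integer coefficients.
\end{theorem}

\begin{proof}
(a) Choose $\delta>0$ with $2\delta<\min\{a'-a,b-b'\}$. We may assume that $\FF_j$ has finitely many critical points with values in $(a,b)$. Take regular values $a_1\in(a+\delta,a'-\delta)$ and $b_1\in(b'+\delta,b-\delta)$. By Theorem~\ref{th:hom}(a), for large $j$ the map in question factors through $H^j_q(a_1,b_1)$. The classical Morse inequalities \cite[Chapter I]{Ch} bound the dimension of this space by $M^j_q(a,b)$.

(b) The homology of $X^a_j$ changes only at critical values. Consider the exact sequence of a pair of sublevel sets just below and just above a critical value $c$. It shows that the total dimension of the $q$-th critical groups at level $c$ equals the number of bars of degree $q$ starting at $c$, plus the number of bars of degree $q-1$ ending at $c$. Since $V_j$ is contractible, there is exactly one unbounded bar, and it has degree $0$. So the left side of \eqref{e:poly} equals $1+(1+t)\sum_qn^j_qt^q$, where $n_q^j$ counts the bounded bars of $\FF_j$. Apply Theorem~\ref{th:B}(II), with $A$ beyond the ends of all bounded bars of $\FF_\infty$ and $\delta$ small. It gives $n^j_q\ge n_q$ for large $j$.
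\end{proof}

If $\FF_\infty$ is itself a Morse function with finitely many critical points and satisfies the Palais--Smale condition, the first two terms on the right of \eqref{e:poly} form its Morse polynomial. Theorem~\ref{th:B}(II) also describes the extra solutions counted by $P_j$. In the nondegenerate case they occur in pairs of adjacent indices. In each fixed degree and bounded energy range, the energy gaps of these pairs tend to zero, however many pairs there are.

\subsection{Saddle points and Morse indices}

Following Jerrard and Sternberg \cite{JS}, call $u\in V$, with $c=\FF_\infty(u)$, a \emph{saddle of index $q$} if there are a sequentially weakly continuous $P:V\to\R^q$, a continuous map $\sigma$ from a ball about $0\in\R^q$ to $V$, and $r>0$ such that $\sigma(0)=u$, $P\circ\sigma={\rm id}$ and
$$\FF_\infty(\sigma(y))<c\ \hbox{ if }y\ne0,\qquad\FF_\infty(v)>c\ \hbox{ if }P(v)=0,\ 0<d(v,u)\le r.$$

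\begin{corollary}\label{c:saddle}
If $u$ is a saddle of index $q$ and $\tau>0$, then $M^j_q(c-\tau,c+\tau)\ge1$ for all large $j$. In particular, $c$ is a limit of critical values of $\FF_j$.
\end{corollary}

\begin{proof}
By (H1) and lower semicontinuity, there is $b\in(c,c+\tau)$ with $\FF_\infty\ge b$ on $\{P=0,\ d(\cdot,u)=r\}$. Put $U=X^b_\infty\cap\{d(\cdot,u)<r\}$ and $S=U\cap\{P=0\}$. Then $S$ is closed in $X^b_\infty$ and disjoint from $X^c_\infty$. Excision and $P$ give a homomorphism
$$H^\infty_q(c,b)\to H_q(X_\infty^b,X_\infty^b\setminus S)\cong H_q(U,U\setminus S)\to H_q(\R^q,\R^q\setminus\{0\}).$$
The restriction of $\sigma$ to a small disc defines a class in $H_q^\infty(a,b')$, for some $a\in(c-\tau,c)$ and any $b'\in(c,b)$. Its image under this homomorphism is a generator. Apply Theorem~\ref{th:morse}(a) with $a'=c$.
\end{proof}

At regular solutions of quasiconvex problems, the saddle property can be read off from the Hessian. For index zero this is a Weierstrass sufficiency theorem of the kind proved in \cite{GM,CC}, and we adapt the localization and rescaling used there.

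\begin{proposition}\label{p:hess}
Let $p=2$, $V_0=W_0^{m,2}(\Omega,\R^N)$ and $\FF_\infty(v)=\int_\Omega F(x,Jv)$. Suppose that $F$ and $D_\xi F$ are continuous for $x\in\overline\Omega$, and that $D^2_\xi F$ is bounded and uniformly continuous. Suppose also that, for some $\lambda>0$ and all $x$, $\xi$ and $\varphi\in C_c^\infty(\R^n,\R^N)$,
$$\int_{\R^n}\big(F(x,\hat\xi,\xi^m+D^m\varphi(y))-F(x,\xi)\big)dy\ge\lambda\int_{\R^n}|D^m\varphi|^2dy.$$
Let $u\in V\cap C^m(\overline\Omega,\R^N)$ be a critical point whose Hessian $B(\phi,\psi)=\int_\Omega D^2_\xi F(x,Ju)[J\phi,J\psi]$ has trivial kernel on $V_0$. Then its Morse index $q$ is finite, and $u$ is a saddle of index $q$.
\end{proposition}

\begin{proof}
Write $\|\phi\|_*=\|\hat J\phi\|_{L^2}$, and put
$$G(x,\eta)=\int_0^1(1-s)D^2_\xi F(x,Ju(x)+s\eta)[\eta,\eta]\,ds,\qquad I(\phi)=\int_\Omega G(x,J\phi).$$
Then $I(\phi)=\FF_\infty(u+\phi)-\FF_\infty(u)$ for $\phi\in V_0$. Moreover $|D_\eta G|\le C|\eta|$, and $|G(x,\eta)-G(x',\eta)|\le\omega(|x-x'|)|\eta|^2$ for a modulus of continuity $\omega$. We first prove
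\begin{equation}\label{e:gard}
I(\phi)\ge\tfrac\lambda4\|\phi\|^2-C\|\phi\|_*^2\qquad(\phi\in V_0).
\end{equation}
If $\phi$ is supported in a cube of sufficiently small side $\ell$, freeze $x$, drop $\hat J\phi$ from the argument of $G$, and use quasiconvexity. This gives $I(\phi)\ge\frac\lambda2\|\phi\|^2-C\|\phi\|_*^2$. The same holds for sums of such maps supported in disjoint cubes.

For general $\phi$, consider the $L$ cubical grids of side $\ell$ shifted by $i\ell L^{-1}(1,\dots,1)$, $1\le i\le L$. Each point is within $\ell/(3L)$ of the faces of at most $n$ of them. So for one grid this neighbourhood of the faces carries at most $(n/L)\|\phi\|^2$ of $\int|J\phi|^2$. Let $\chi$ be a cut-off equal to $0$ near these faces and to $1$ outside the neighbourhood. The previous estimate applies to $\chi\phi$, and
$$\|\phi-\chi\phi\|\le\sqrt{n/L}\,\|\phi\|+C_L\|\phi\|_*,\qquad|I(\phi)-I(\chi\phi)|\le C(\|\phi\|+\|\chi\phi\|)\|\phi-\chi\phi\|.$$
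Taking $L$ large gives \eqref{e:gard}.

Replacing $\phi$ by $t\phi$ and letting $t\to0$, we see that $\frac12B(\phi,\phi)$ also satisfies \eqref{e:gard}. Thus the negative spectral space $H^-$ of $B$ has finite dimension $q$, and $B(\psi,\psi)>0$ for all nonzero $\psi\in H^+=(H^-)^\perp$. Let $P(v)$ be the orthogonal projection of $v-u$ onto $H^-\cong\R^q$, and let $\sigma(y)=u+y$. On $H^-$ we have $I(y)=\frac12B(y,y)+o(\|y\|^2)$, which is negative for small $y\ne0$.

It remains to exclude a sequence $\phi_k\in H^+\setminus\{0\}$ with $\|\phi_k\|_*\to0$ and $I(\phi_k)\le0$. By \eqref{e:gard}, $\alpha_k:=\|\phi_k\|\le C\|\phi_k\|_*\to0$. Along a subsequence, $\phi_k/\alpha_k=\psi+\zeta_k$ with $\psi\in H^+\setminus\{0\}$ and $\zeta_k\rightharpoonup0$. By \eqref{e:gard} again, $\alpha_k^{-2}I(\alpha_k\zeta_k)\ge-C\|\zeta_k\|_*^2\to0$. On the other hand, $\alpha_k^{-2}\big(I(\phi_k)-I(\alpha_k\zeta_k)\big)$ equals
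$$\int_0^1\!\!\int_0^1\!\!\int_\Omega D^2_\xi F\big(x,Ju+s\alpha_kJ(\zeta_k+t\psi)\big)[J(\zeta_k+t\psi),J\psi]\,dx\,ds\,dt.$$
The coefficients are bounded and converge in measure to $D^2_\xi F(x,Ju)$. So this expression tends to $\frac12B(\psi,\psi)>0$, which contradicts $I(\phi_k)\le0$.
\end{proof}

\subsection{Potential wells}

The next result applies in particular to a single weakly lower semicontinuous functional satisfying Hypothesis $\mathfrak H$. If that functional is $C^1$, it produces a weak solution in every well, without the Palais--Smale condition.

\begin{corollary}
On each component $W$ of $\{\FF_\infty<a\}$, the infimum of $\FF_\infty$ is attained at a point that is a local minimizer on $(V,d)$. For each $a'<a$, only finitely many components meet $\{\FF_\infty<a'\}$.
\end{corollary}

\begin{proof}
Put $c=\inf_W\FF_\infty$ and $\delta=(a-c)/3$. A minimizing sequence $v_k\in W$ has a subsequence converging weakly to some $u$ with $\FF_\infty(u)\le c$. By Theorem~\ref{th:par}(b), there is $\rho>0$ such that every $v$ with $d(v,u)<\rho$ and $\FF_\infty(v)\le c+\delta$ is joined to $u$ in $\{\FF_\infty<a\}$. Taking $v=v_k$ shows that $u\in W$. It follows that $\FF_\infty\ge c$ on $\{d(\cdot,u)<\rho\}$. The last assertion is the finiteness of $\beta^\infty_0(a',a)$.
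\end{proof}

Theorem~\ref{th:A} shows that nonconvexity creates no energy barrier that the relaxed problem does not have. Here are two cases in which there is no barrier at all.

\begin{corollary}
Let $F$ be as in Theorem~\ref{th:A}. Every nonempty set $\{\FF<a\}$ is contractible in each of the following cases.\\
{\bf (a)} $m=N=1$, $F=F(x,\xi^1)$ and $\GG$ is convex.\\
{\bf (b)} $F=F(\xi^m)$, $\GG=0$, $V_0=W^{m,p}_0(\Omega,\R^N)$, $w$ is a polynomial of degree at most $m$, and $\Omega$ is star-shaped about $0$.
\end{corollary}

\begin{proof}
It suffices to treat $\QQ$. In case (a), $QF$ is the convex envelope of $F$, so $\QQ$ is convex. In case (b) we use the dilations of Knops and Stuart \cite{KnS}. Extend $\phi\in V_0$ by zero, and put $\phi_s(x)=s^m\phi(x/s)$ for $0<s\le1$ and $\phi_0=0$. This is a contraction of $V_0$, and
$$\QQ(w+\phi_s)=s^n\QQ(w+\phi)+(1-s^n)\QQ(w)\le\QQ(w+\phi)$$
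because $QF$ is quasiconvex.
\end{proof}

\subsection{Relation to previous work}

Kohn and Sternberg \cite{KS} proved that isolated local minimizers of a $\Gamma$-limit persist. The theorem of Jerrard and Sternberg \cite{JS} for saddles is the closest predecessor of Corollary~\ref{c:saddle}. It assumes continuous families of approximations, which have to be built in each application and which Theorem~\ref{th:par} now supplies for multiple integrals. Champion and De Pascale \cite{CD} and Degiovanni and Marzocchi \cite{DeM} proved convergence of Lusternik--Schnirelmann values for convex even functionals. Dey \cite{Dey} proved that the Allen--Cahn widths converge to the Almgren--Pitts widths, a sharp interface limit that lies outside our class. We know of no earlier form of Theorems~\ref{th:A} and~\ref{th:B} for nonconvex integrands.

Several ingredients are borrowed. Joining maps by a cut-off is De Giorgi's device behind the fundamental estimate of $\Gamma$-convergence \cite{DM}. Changing a configuration one region at a time occurs in Bangert's homotopies of closed curves \cite{Ban} and in the interpolations of Almgren--Pitts theory \cite{Pi}. Extension over skeleta is classical for locally connected spaces. The derivation of finite ranks from local connectedness goes back to Morse's functional topology \cite{Mo}, and was put in modern form by Bauer, Medina-Mardones and Schmahl \cite{BMS}. What we add is the sweep estimate \eqref{e:sweep}, which verifies such local connectedness for nonconvex integrals, uniformly along a $\Gamma$-convergent sequence, together with its consequences.

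Two things are not proved here. Corollary~\ref{c:saddle} gives convergence of critical values, not of critical points. Also, for a quasiconvex functional without the Palais--Smale condition, we obtain solutions in its wells but do not show that its higher minimax values are critical values. That question belongs to Ball's problem on non-minimizing equilibria \cite{Ba}; see \cite{Zh} for a special double-well energy.

\appendix
\section{Appendix: the condition at infinity cannot be omitted}

Let $n=N=p=2$ and $m=1$. Let $\Omega=B$ be the unit disc, $V=W^{1,2}_0(B,\R^2)$, $\GG=0$ and $\epsilon_j=0$. We need a case of the rigidity of two incompatible wells \cite{BJ}:
$$\kappa_0:=\inf\Big\{\int_B{\rm dist}^2(D\psi,\{0,I\})\ :\ \psi\in W^{1,2}(B,\R^2),\ \frac1{|B|}\int_B\partial_1\psi^1=\frac12\Big\}>0.$$
Indeed, suppose $\kappa_0=0$. A minimizing sequence with mean zero is bounded in $W^{1,2}$ and satisfies $\bar\partial\psi_k\to0$ in $L^2$. By the interior estimate for $\bar\partial$, a subsequence converges weakly in $W^{1,2}$, and strongly in $W^{1,2}_{\rm loc}$, to a holomorphic map $\psi$. Then $D\psi\in\{0,I\}$ everywhere, so $D\psi$ is constant. This contradicts the constraint.

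Fix $\varphi\in C_c^\infty(2B,\R^2)$ with $\varphi(y)=y$ on $B$, and put $E=\int|D\varphi|^2$. Choose $K$ with $K\kappa_0>E+1$. Take discs $B_j=x_j+r_jB$ whose concentric doubles are disjoint and contained in $\Omega$. Define
$$g_j(x,\xi^1)=K\,1_{B_j}(x)\,{\rm dist}^2(\xi^1,\{0,r_j^{-1}I\}),\qquad F_j=|\xi^1|^2+g_j.$$
Then $|\xi^1|^2\le F_j\le(1+K)|\xi^1|^2$, and (i), (iii) and (iv) of Hypothesis $\mathfrak H$ hold. The $\Gamma$-limit is the Dirichlet integral, and constant sequences are recovery sequences.

The maps $v_j(x)=\varphi((x-x_j)/r_j)$ have $\FF_j(v_j)=E$. Put $l_j(v)=r_j|B_j|^{-1}\int_{B_j}\partial_1v^1$. Then $l_j(0)=0$ and $l_j(v_j)=1$, while rescaling shows that $\FF_j\ge K\kappa_0$ on $\{l_j=\frac12\}$. Hence $\beta_0^j(E+1,K\kappa_0)\ge2$ for every $j$, although the sublevel sets of the limit are convex. So part (II) of Theorem~\ref{th:B} fails.

For the single integrand $|\xi^1|^2+\sum_jg_j$, the $v_j$ still have energy $E$. Since $l_j(v_i)=\delta_{ij}$, they lie in distinct components of $\{\FF<K\kappa_0\}$. So part (I) fails as well.

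\begin{thebibliography}{99}\small
\bibitem{AF} E. Acerbi and N. Fusco, Semicontinuity problems in the calculus of variations, Arch. Rational Mech. Anal. 86 (1984), 125--145.
\bibitem{Ba} J. M. Ball, Some open problems in elasticity, in: Geometry, Mechanics, and Dynamics, Springer, 2002, 3--59.
\bibitem{BJ} J. M. Ball and R. D. James, Fine phase mixtures as minimizers of energy, Arch. Rational Mech. Anal. 100 (1987), 13--52.
\bibitem{Ban} V. Bangert, Closed geodesics on complete surfaces, Math. Ann. 251 (1980), 83--96.
\bibitem{BMS} U. Bauer, A. M. Medina-Mardones and M. Schmahl, Persistent homology for functionals, arXiv:2107.14247.
\bibitem{BD} A. Braides and A. Defranceschi, Homogenization of Multiple Integrals, Oxford University Press, 1998.
\bibitem{BFL} A. Braides, I. Fonseca and G. Leoni, $\mathcal A$-quasiconvexity: relaxation and homogenization, ESAIM Control Optim. Calc. Var. 5 (2000), 539--577.
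\bibitem{CC} J. Campos Cordero, Boundary regularity and sufficient conditions for strong local minimizers, J. Funct. Anal. 272 (2017), 4513--4587.
\bibitem{CD} T. Champion and L. De Pascale, Asymptotic behaviour of nonlinear eigenvalue problems involving $p$-Laplacian-type operators, Proc. Roy. Soc. Edinburgh Sect. A 137 (2007), 1179--1195.
\bibitem{Ch} K.-C. Chang, Infinite Dimensional Morse Theory and Multiple Solution Problems, Birkh\"auser, 1993.
\bibitem{CSGO} F. Chazal, V. de Silva, M. Glisse and S. Oudot, The Structure and Stability of Persistence Modules, Springer, 2016; arXiv:1207.3674.
\bibitem{DM} G. Dal Maso, An Introduction to $\Gamma$-Convergence, Birkh\"auser, 1993.
\bibitem{DeM} M. Degiovanni and M. Marzocchi, Limit of minimax values under $\Gamma$-convergence, Electron. J. Differential Equations 2014, No. 266, 1--19.
\bibitem{Dey} A. Dey, A comparison of the Almgren--Pitts and the Allen--Cahn min-max theory, Geom. Funct. Anal. 32 (2022); arXiv:2004.05120.
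\bibitem{GM} Y. Grabovsky and T. Mengesha, Sufficient conditions for strong local minima: the case of $C^1$ extremals, Trans. Amer. Math. Soc. 361 (2009), 1495--1541.
\bibitem{JS} R. L. Jerrard and P. Sternberg, Critical points via $\Gamma$-convergence: general theory and applications, J. Eur. Math. Soc. 11 (2009), 705--753.
\bibitem{KnS} R. J. Knops and C. A. Stuart, Quasiconvexity and uniqueness of equilibrium solutions in nonlinear elasticity, Arch. Rational Mech. Anal. 86 (1984), 233--249.
\bibitem{KS} R. V. Kohn and P. Sternberg, Local minimisers and singular perturbations, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 69--84.
\bibitem{Lu} G. Lu, Morse theory methods for a class of quasi-linear elliptic systems of higher order, Calc. Var. Partial Differential Equations 58 (2019); corrected version, October 2026.
\bibitem{Mo} M. Morse, Rank and span in functional topology, Ann. of Math. 41 (1940), 419--454.
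\bibitem{MS} S. M\"uller and V. \v Sver\'ak, Convex integration for Lipschitz mappings and counterexamples to regularity, Ann. of Math. 157 (2003), 715--742.
\bibitem{Pa} R. S. Palais, Homotopy theory of infinite dimensional manifolds, Topology 5 (1966), 1--16.
\bibitem{PS} R. S. Palais and S. Smale, A generalized Morse theory, Bull. Amer. Math. Soc. 70 (1964), 165--172.
\bibitem{Pi} J. T. Pitts, Existence and Regularity of Minimal Surfaces on Riemannian Manifolds, Princeton University Press, 1981.
\bibitem{Sk} I. V. Skrypnik, Methods for Analysis of Nonlinear Elliptic Boundary Value Problems, Amer. Math. Soc., 1994.
\bibitem{Sm} S. Smale, Morse theory and a non-linear generalization of the Dirichlet problem, Ann. of Math. 80 (1964), 382--396.
\bibitem{Uh} K. Uhlenbeck, Morse theory on Banach manifolds, J. Funct. Anal. 10 (1972), 430--445.
\bibitem{Zh} K. Zhang, Mountain pass solutions for a double-well energy, J. Differential Equations 182 (2002), 490--510.
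\end{thebibliography}

\end{document}
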